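\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Short proofs of two Ramsey bounds for long hypergraph paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $R(G,H)$ of two $k$-uniform hypergraphs is the least $N$ such that no red/blue-colouring of $K_N^{(k)}$ avoids both a red $G$ and a blue $H$. Boyadzhiyska and Lo studied this number when $H$ is fixed and $G$ is a long path. They proved an asymptotically sharp upper bound for $3$-uniform tight paths versus transitive tournament hypergraphs, and a best possible upper bound for loose paths versus an arbitrary $H$.

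We give short proofs of both bounds, at full strength, using only Ramsey's theorem. In each proof, a greedy choice of longest paths does the connecting and one maximal family of short paths does the absorbing. For tournament hypergraphs with two vertex classes, the error term improves from $o(n)$ to a constant.
\end{abstract}

\section{Introduction}

We write $K_N^{(k)}$ for the complete $k$-uniform hypergraph, or $k$-graph, on $N$ vertices. By Ramsey's theorem~\cite{Ramsey}, for any two $k$-graphs $G$ and $H$ there is a least $N$ such that each red/blue-colouring of the edges of $K_N^{(k)}$ contains $G$ in red or $H$ in blue. This $N$ is the \emph{Ramsey number} $R(G,H)$.

Let $\chi(H)$ be the least number of classes in a partition of $V(H)$ in which no class contains an edge, and let $\sigma(H)$ be the least size of a class in such a partition into $\chi(H)$ classes. If $G$ is connected and $v(G)\ge\sigma(H)$, then a colouring whose red edges form disjoint cliques shows that
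\[
R(G,H)\ge(\chi(H)-1)(v(G)-1)+\sigma(H).
\]
This observation is due to Burr~\cite{Burr}, and $G$ is called \emph{$H$-good} when it is sharp. For graphs, Burr proved that all long enough paths are $H$-good. Stronger results were obtained by Allen, Brightwell, and Skokan~\cite{ABS} and by Pokrovskiy and Sudakov~\cite{PS}.

We consider two kinds of hypergraph path on vertices $v_1,\dots,v_n$. In the $3$-uniform \emph{tight path} $P^{(3)}_{n,2}$, every three consecutive vertices form an edge. In the $k$-uniform \emph{loose path} $P^{(k)}_{n,1}$, which requires $n\equiv1\pmod{k-1}$, the edges are $\{v_1,\dots,v_k\}$, $\{v_k,\dots,v_{2k-1}\}$, and so on.

Balogh, Clemen, Skokan, and Wagner~\cite{BCSW} proved that long tight paths are $H$-good when $H$ is the Fano plane. Boyadzhiyska and Lo~\cite{BL} then showed that Burr's result on paths fails for many hypergraphs $H$, and established two sharp upper bounds in its place. The purpose of this paper is to give simpler proofs of these two bounds.

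\subsection{Results}

\subsubsection{Loose paths}

The additive constant in the first bound involves the following function from~\cite{BL}.

\begin{mydef}\label{def:tau}
Let $\tau(k,\alpha)$ be the maximum order of a $k$-graph that has no independent set of size $\alpha$ and no two edges meeting in exactly one vertex.
\end{mydef}

\begin{thm}[{Boyadzhiyska and Lo~\cite[Theorem~1.7]{BL}}]\label{thm:loose}
Fix $k\ge3$ and a $k$-graph $H$. Every sufficiently large $n\equiv1\pmod{k-1}$ satisfies
\[
R(P^{(k)}_{n,1},H)\le(\chi(H)-1)(n-1)+\max\{\tau(k-1,\sigma(H))-2k+3,\ \sigma(H)\}.
\]
\end{thm}

One has $\tau(k,\alpha)\le2\alpha-2$, and there are $k$-graphs $H$ for which the theorem holds with equality; see~\cite[Propositions~1.6 and~1.8]{BL}.

\subsubsection{Tight paths}

Let $TT_\chi$ be the transitive tournament on $\chi$ vertices, and let $\vec R(\chi)$ be the least $r$ such that all tournaments of order $r$ contain $TT_\chi$.

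\begin{mydef}
The \emph{transitive tournament hypergraph} $H(TT_\chi,m)$ is the $3$-graph with disjoint vertex classes $A_1,\dots,A_\chi$ of size $m$ whose edges are the triples with two vertices in $A_i$ and one in $A_j$ for some $i<j$.
\end{mydef}

The main theorem of~\cite{BL} is as follows.

\begin{thm}[{Boyadzhiyska and Lo~\cite[Theorem~1.14]{BL}}]\label{thm:tight}
Fix integers $\chi,m\ge2$ and a real $\eps>0$. Every sufficiently large $n$ satisfies
\[
R(P^{(3)}_{n,2},H(TT_\chi,m))\le
\begin{cases}
(1+\eps)n&\text{if }\chi=2,\\
\left(\frac23+\eps\right)(\vec R(\chi)-1)n&\text{if }\chi\ge3.
\end{cases}
\]
\end{thm}

For $\chi\ge3$ and $m\ge\vec R(\chi)$, the constant $2/3$ cannot be lowered~\cite[Proposition~1.15]{BL}. For $\chi=2$, our proof gives the stronger bound $n+O_m(1)$.

\subsubsection{Comparison with earlier proofs}

The only previous proofs of these theorems that we know are those in~\cite{BL}. Both tile the colouring with red cliques, connect the cliques by a system of paths indexed by a forest, and traverse the forest to obtain closed clique chains \cite[Lemmas~3.4 and~3.6]{BL}. We need none of this, because taking longest paths one after another covers all but a constant number of vertices. This greedy step is not new in itself. It is used in~\cite[Section~4.1]{BCSW}, on an auxiliary graph of red cliques, for the Fano plane, and it is related to P\'osa's cycle partition theorem and its hypergraph versions~\cite{GS}. We apply it directly to red paths, with a clique kept at the growing end.

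For tight paths, we keep the overall plan of~\cite{BL}: find a long chain of red cliques, then use induction on $\chi$ to insert one new vertex for about every two old ones. The links between cliques and the pattern of insertion go back to~\cite{BCSW}. One standard consequence of Ramsey's theorem now supplies both the links and the insertions. It replaces the iterated bipartite Ramsey argument, the random embedding lemma, and the counting and Erd\H os--Gallai argument of \cite[Lemmas~5.1, 5.4, and~5.5]{BL}.

For loose paths, the new point is to anchor each path in a large clique while growing it through small ones. The number of uncovered vertices then does not depend on the size of the large clique. One clique per path therefore suffices for all the absorbing, and this can be done in a single step. The auxiliary $(k-1)$-graph and the two final edges at the end of our proof come from~\cite{BL}.

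\subsection{Notation}

A \emph{colouring} is a red/blue-colouring of the edges of a complete $k$-graph, and a \emph{red clique} is a vertex set all of whose $k$-subsets are red. Paths are \emph{disjoint} if they share no vertex. The \emph{ends} of a loose path are the first and last vertices in its ordering. A single edge is a loose path in which any two vertices may be taken as the ends. For disjoint sets $A$ and $B$ in a $3$-graph, an \emph{$AAB$-edge} has two vertices in $A$ and one in $B$.

\paragraph{Organisation of the paper}
Section~\ref{sec:tools} contains three elementary tools. We prove Theorem~\ref{thm:loose} in Section~\ref{sec:loose} and Theorem~\ref{thm:tight} in Section~\ref{sec:tight}, and close with some remarks in Section~\ref{sec:conclusion}. The two proofs are independent: the proof of Theorem~\ref{thm:tight} consists of Lemma~\ref{lem:hom} and Section~\ref{sec:tight}.

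\section{Tools}\label{sec:tools}

\subsection{Joining loose paths}

Our source of red edges is the following fact (compare \cite[Fact~4.1]{BL}).

\begin{fact}\label{fact:cross}
In a colouring with no blue $H$, consider $\chi(H)$ disjoint vertex sets, one of size at least $\sigma(H)$ and the others of size at least $v(H)$. Then their union contains a red edge that meets at least two of them.
\end{fact}

Indeed, otherwise we obtain a blue $H$ by placing its colour classes in the given sets.

Suppose that two disjoint red loose paths have ends $x$ and $y$, respectively, in a red clique $Q$, and that $k-2$ vertices of $Q$ lie on neither path. These vertices form a red edge with $x$ and $y$, and adding this edge gives a single red loose path. We call this \emph{joining} the paths \emph{through $Q$}.

\begin{lem}\label{lem:join}
Let $n\equiv1\pmod{k-1}$, and consider a colouring with no red $P^{(k)}_{n,1}$. Let $Q$ be a red clique and let $T_1,\dots,T_s$ be disjoint red loose paths, where $s\ge1$. Suppose that each path has an end in $Q$, that all but at most two have both ends in $Q$, and that at least $ks$ vertices of $Q$ lie on none of them. Then $U=Q\cup V(T_1)\cup\dots\cup V(T_s)$ has at most $n-1$ vertices.
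\end{lem}

\begin{proof}
Join the paths one after another through $Q$, putting the exceptional ones first and last. As long as $k-1$ vertices of $Q$ are unused, add them by lengthening the first join inside $Q$ or, if $s=1$, by extending the path at an end in $Q$. We obtain a red loose path of order at least $|U|-(k-2)$. This order is less than $n$ and congruent to $n$ modulo $k-1$, so it is at most $n-(k-1)$.
\end{proof}

\subsection{Homogeneous sets}

For tight paths we use a standard partite form of Ramsey's theorem.

\begin{lem}\label{lem:hom}
For all $r,t\ge2$ there is an integer $q(r,t)\ge t$ with the following property. If $X_1,\dots,X_r$ are disjoint sets of at least $q(r,t)$ vertices in a $3$-uniform colouring, then there are sets $Y_i\subseteq X_i$ of size $t$ such that, for each ordered pair $(i,j)$ with $i\ne j$, all $Y_iY_iY_j$-edges have the same colour.
\end{lem}

\begin{proof}
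Let $q$ be large and choose distinct vertices $x_{i,1},\dots,x_{i,q}$ in each $X_i$. Assign to each triple $a<b<c$ in $[q]$ the list of the colours of the edges $x_{i,a}x_{j,b}x_{\ell,c}$, indexed by $(i,j,\ell)\in[r]^3$. By Ramsey's theorem, there is a set of $rt$ indices all of whose triples have the same list. Split it into consecutive parts $I_1<\dots<I_r$ of size $t$, and put $Y_i=\{x_{i,a}:a\in I_i\}$. The colour of any $Y_iY_iY_j$-edge is entry $(i,i,j)$ of the common list if $i<j$, and entry $(j,i,i)$ if $j<i$.
\end{proof}

\section{Upper bound for loose paths}\label{sec:loose}

The proof has three steps. We cover all but a bounded number of vertices by $\chi(H)-1$ large red cliques and as many red paths, each path having both ends in its own clique. We then absorb leftover vertices by a maximal family of short paths. Finally, we examine the vertices that remain.

\begin{proof}[Proof of Theorem~\ref{thm:loose}]
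Write $m=v(H)$, $\chi=\chi(H)$, and $\sigma=\sigma(H)$. If $\chi=1$, then $H$ has no edges and the bound is trivial, so let $\chi\ge2$. Set
\begin{gather*}
c=\max\{\tau(k-1,\sigma)-2k+3,\ \sigma\},\\
M=m+4k,\qquad C=R(K_M^{(k)},H)+\chi M,\qquad L=3k(C+3)+m+2^m.
\end{gather*}
Let $n\equiv1\pmod{k-1}$ be large and $N=(\chi-1)(n-1)+c$. Suppose that some colouring of $K_N^{(k)}$ has no red $P^{(k)}_{n,1}$ and no blue $H$.

\medskip\noindent\emph{Step 1: covering.}
A \emph{dumbbell} $(Q,P,A)$ consists of disjoint red cliques $Q$ and $A$ of sizes $L$ and $M$, and a red loose path $P$ with one end in each clique and at most $k$ vertices in each clique. Lemma~\ref{lem:join} gives $|Q\cup V(P)|\le n-1$.

For $i=1,\dots,\chi-1$ in turn, choose a dumbbell $D_i=(Q_i,P_i,A_i)$ that is vertex-disjoint from the earlier ones, with $P_i$ as long as possible. There is always a candidate: at least $n-1-\chi M\ge R(K_{L+M}^{(k)},H)$ vertices are available, and a red clique of size $L+M$ contains a dumbbell whose path is a single edge. Put $Q_i^\circ=Q_i\setminus V(P_i)$ and $A_i^\circ=A_i\setminus V(P_i)$.

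\begin{clm}\label{clm:cover}
Fewer than $C$ vertices lie outside $\bigcup_i(Q_i\cup V(P_i))$.
\end{clm}

\begin{proof}
Otherwise at least $R(K_M^{(k)},H)$ vertices lie outside the dumbbells, and they include a red clique $A_\chi=A_\chi^\circ$ of size $M$. Apply Fact~\ref{fact:cross} to $A_1^\circ,\dots,A_\chi^\circ$ to get a red edge $e$. Let $i$ be the least index for which $e$ meets $A_i^\circ$, and let $j>i$ be another such index. Join $P_i$ and $e$ through $A_i$ to get a path $P'$ that ends in $A_j$. Then $(Q_i,P',A_j)$ is a dumbbell disjoint from $D_1,\dots,D_{i-1}$, and $P'$ is longer than $P_i$. This contradicts the choice of $D_i$.
\end{proof}

\begin{clm}\label{clm:sep}
If $i\ne j$, then no red loose path with at most two edges that is disjoint from $P_1,\dots,P_{\chi-1}$ has one end in $Q_i\cup A_i$ and the other in $Q_j\cup A_j$.
\end{clm}

\begin{proof}
By Claim~\ref{clm:cover}, each of $P_i$ and $P_j$ has at least $N-C-(\chi-2)(n-1)-L\ge n/2$ vertices. Given a short path as in the statement, join it to $P_i$ and to $P_j$ through the two cliques that contain its ends. There is room to do so, as $L\ge M\ge4k$. The result is a red loose path with more than $n$ vertices, a contradiction.
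\end{proof}

For each $i$, apply Fact~\ref{fact:cross} to $Q_1^\circ,\dots,Q_{\chi-1}^\circ,A_i^\circ$. By Claim~\ref{clm:sep}, the red edge it provides lies in $Q_i^\circ\cup A_i^\circ$ and meets both sets. Joining this edge to $P_i$ through $A_i$ gives a red loose path $P_i^*\supseteq P_i$, on vertices of $D_i$, with both ends in $Q_i$ and at most $2k$ vertices in $Q_i$. Let $W$ be the set of vertices outside $\bigcup_i(Q_i\cup V(P_i^*))$, so that $|W|<C$.

\medskip\noindent\emph{Step 2: absorbing.}
An \emph{ear at $Q_i$} is a red loose path with one or two edges that has both ends in $Q_i$, lies in $(Q_i\setminus V(P_i^*))\cup W$, and meets $W$. Fix a maximal family of pairwise disjoint ears, allowing all values of $i$. It has fewer than $C$ members.

Let $U_i$ be the set of vertices of $Q_i$, of $P_i^*$, and of the chosen ears at $Q_i$. Let $F_i$ be the set of vertices of $Q_i$ that lie neither on $P_i^*$ nor on a chosen ear. Then
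\begin{equation}\label{eq:free}
|F_i|\ge L-2k(C+1)\ge k(C+3)+m+2^m.
\end{equation}
Lemma~\ref{lem:join}, applied to $P_i^*$ and the chosen ears at $Q_i$, shows that $|U_i|=n-1-d_i$ for some $d_i\ge0$. Hence the set $Z\subseteq W$ of vertices outside $\bigcup_iU_i$ satisfies
\begin{equation}\label{eq:Z}
|Z|=c+\sum_i d_i.
\end{equation}

\medskip\noindent\emph{Step 3: the remaining vertices.}
Put $F=\bigcup_iF_i$. Define a $(k-1)$-graph $J$ on $Z$ by making $f$ an edge if $f\cup\{x\}$ is red for at least two vertices $x\in F$.

\begin{clm}\label{clm:J}
The hypergraph $J$ has no independent set of size $\sigma$ and no two edges meeting in exactly one vertex.
\end{clm}

\begin{proof}
Suppose that $B$ is an independent set of size $\sigma$. Discard each $x\in F$ that forms a red edge with some $k-1$ vertices of $B$. At most $2^m$ vertices are discarded, so by~\eqref{eq:free} we may apply Fact~\ref{fact:cross} to $B$ and what is left of $F_1,\dots,F_{\chi-1}$. By Claim~\ref{clm:sep}, the resulting red edge meets $B$ and exactly one set $F_i$. Since it avoids the discarded vertices, it has at least two vertices in $F_i$. It is therefore an ear, contrary to the maximality of our family.

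Now suppose that edges $f,f'$ of $J$ meet in exactly one vertex. Choose distinct $x,x'\in F$ such that $f\cup\{x\}$ and $f'\cup\{x'\}$ are red. These edges form a loose path with ends $x$ and $x'$, which lie in the same $F_i$ by Claim~\ref{clm:sep}. Again we have found a new ear.
\end{proof}

By Definition~\ref{def:tau}, we have $|Z|\le\tau(k-1,\sigma)\le c+2k-3$, and so \eqref{eq:Z} gives
\begin{equation}\label{eq:deficit}
\sum_i d_i\le2k-3.
\end{equation}

Call a red edge \emph{pendant at $Q_i$} if it has one vertex in $F_i$ and $k-1$ vertices in $Z$. If there are $p\in\{1,2\}$ disjoint pendant edges at $Q_i$, then by~\eqref{eq:free} we may apply Lemma~\ref{lem:join} to them together with $P_i^*$ and the chosen ears at $Q_i$. This gives $d_i\ge p(k-1)$.

Since $|Z|\ge c\ge\sigma$, Claim~\ref{clm:J} shows that $J$ has an edge $f$. It extends to a pendant edge, so $\sum_id_i\ge k-1$. By~\eqref{eq:Z} we now have $|Z\setminus f|\ge\sigma$, so $J$ has an edge $f'$ disjoint from $f$. Extend $f$ and $f'$ to two disjoint pendant edges. Whether these are at the same clique or at different ones, we get $\sum_id_i\ge2(k-1)$, contradicting~\eqref{eq:deficit}.
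\end{proof}

\section{Upper bound for $3$-uniform tight paths}\label{sec:tight}

Throughout this section, $k=3$.

\subsection{Finding a long chain}

\begin{mydef}
An \emph{$M$-chain} is a red tight path whose vertex sequence is divided into consecutive \emph{blocks} of $M$ vertices, each of which is a red clique. The \emph{interior} of a block consists of all its vertices except the first two and the last two.
\end{mydef}

\begin{lem}\label{lem:chain}
Let $\chi,m\ge2$, $r=\vec R(\chi)$, and $M\ge q(r,m)+2$, and put $C=R(K_M^{(3)},H(TT_\chi,m))$. If $N\ge C$, then every colouring of $K_N^{(3)}$ with no blue $H(TT_\chi,m)$ contains an $M$-chain with at least $(N-C)/(r-1)$ vertices.
\end{lem}

\begin{proof}
Choose $M$-chains $Q_1,Q_2,\dots$ in turn, each a longest one disjoint from its predecessors, until none is left. The uncovered vertices contain no red clique of size $M$, so there are fewer than $C$ of them. It suffices to show that fewer than $r$ chains are chosen.

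Suppose otherwise. For $i\in[r]$, let $X_i$ be the last block of $Q_i$ without its first two vertices. Lemma~\ref{lem:hom} gives sets $Y_i\subseteq X_i$ of size $m$.

Assume that, for some $i<j$, the $Y_iY_iY_j$-edges and the $Y_jY_jY_i$-edges are all red. Reorder $X_i$ so that $Q_i$ ends with two vertices of $Y_i$. This keeps $Q_i$ an $M$-chain, since all its edges that meet $X_i$ lie in its last block. Now append the last block of $Q_j$, ordered so that it starts with two vertices of $Y_j$. We obtain an $M$-chain that is longer than $Q_i$ and disjoint from $Q_1,\dots,Q_{i-1}$, a contradiction.

Hence we can orient every pair in $[r]$ so that, for each arc $(i,j)$, all $Y_iY_iY_j$-edges are blue. This tournament contains $TT_\chi$, and the corresponding sets $Y_i$ span a blue $H(TT_\chi,m)$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}

Put $c_2=1$ and $c_\chi=\frac23(\vec R(\chi)-1)$ for $\chi\ge3$. The theorem states that $R(P^{(3)}_{n,2},H(TT_\chi,m))$ is at most $(c_\chi+o(1))n$ for all fixed $\chi,m\ge2$. The induction needs one inequality, whose proof we recall from~\cite[Proposition~5.3]{BL}.

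\begin{prop}\label{prop:gap}
If $\chi\ge3$, then $c_\chi\ge c_{\chi-1}+1$.
\end{prop}

\begin{proof}
Take a tournament $T$ of order $\vec R(\chi-1)-1$ with no $TT_{\chi-1}$. Add vertices $u$ and $v$ with arcs $u\to w\to v$ for all $w\in V(T)$, and the arc $v\to u$. A copy of $TT_\chi$ would have to use $u$, $v$, and a vertex of $T$, but these form a directed triangle. Thus $\vec R(\chi)\ge\vec R(\chi-1)+2$. This gives $c_\chi\ge c_{\chi-1}+\frac43$ for $\chi\ge4$ and, since $\vec R(2)=2$, also $c_3\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We use induction on $\chi$, for all $m$ at once. As $\vec R(2)=2$, Lemma~\ref{lem:chain} gives $R(P^{(3)}_{n,2},H(TT_2,m))\le n+O_m(1)$. For $\chi\ge3$, the lemma will give a chain on slightly more than $2n/3$ vertices, and we shall lengthen it by a factor of almost $3/2$.

Let $\chi\ge3$, $m\ge2$, and $\eps>0$, and write $r=\vec R(\chi)$. Choose an integer $t\ge m$ with $(\frac32-\frac1t)(\frac23+\frac\eps2)\ge1$, and set
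\[
q=q(\chi,2t),\qquad M=\max\{t(q+4),\ q(r,m)+2\}.
\]
Let $n$ be large and $N=\lfloor(\frac23+\eps)(r-1)n\rfloor$. Suppose that some colouring of $K_N^{(3)}$ has no red $P^{(3)}_{n,2}$ and no blue $H(TT_\chi,m)$. By Lemma~\ref{lem:chain}, it contains an $M$-chain $Q$ with $v(Q)\ge(\frac23+\frac\eps2)n$. By Proposition~\ref{prop:gap} and the induction hypothesis,
\begin{equation}\label{eq:ind}
N-n\ge(c_{\chi-1}+\eps)n\ge R(P^{(3)}_{n,2},H(TT_{\chi-1},q)).
\end{equation}

A \emph{detour} for a block $S$ of $Q$ is a red tight path
\begin{equation}\label{eq:detour}
a_1a_2\,b_1\,a_3a_4\,b_2\,\dots\,b_{t-1}\,a_{2t-1}a_{2t}
\end{equation}
with all $a_i$ in the interior of $S$ and all $b_i$ outside $Q$. Fix a maximal family of pairwise disjoint detours, allowing all blocks. In each block, replace the interior by the chosen detours for that block, one after another, followed by the unused interior vertices.

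The resulting sequence $P$ is a red tight path. Indeed, three consecutive vertices that include some $b_i$ lie in one detour. Any other three either lie in one block or form an edge of $Q$ between two blocks. In particular, $v(P)<n$.

\begin{clm}\label{clm:full}
Every block has fewer than $q$ interior vertices that lie on no chosen detour.
\end{clm}

\begin{proof}
Suppose that $X_1$ is a set of $q$ such vertices in one block. By~\eqref{eq:ind}, there is a blue $H(TT_{\chi-1},q)$ outside $P$. Call its classes $X_2,\dots,X_\chi$, in order. Lemma~\ref{lem:hom} gives sets $Y_i\subseteq X_i$ of size $2t$. If the $Y_1Y_1Y_j$-edges are blue for every $j\ge2$, then $Y_1,\dots,Y_\chi$ span a blue $H(TT_\chi,2t)$, which contains $H(TT_\chi,m)$. So, for some $j\ge2$, all $Y_1Y_1Y_j$-edges are red. Taking the $a_i$ from $Y_1$ and the $b_i$ from $Y_j$ in~\eqref{eq:detour} gives a new detour, contrary to maximality.
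\end{proof}

By Claim~\ref{clm:full}, at least $M-4-q\ge(1-\frac1t)M$ vertices of each block lie on chosen detours. Each detour uses $2t$ vertices of $Q$ and adds $t-1$ new ones. Therefore
\[
v(P)\ge v(Q)+\Bigl(1-\frac1t\Bigr)\frac{t-1}{2t}\,v(Q)\ge\Bigl(\frac32-\frac1t\Bigr)\Bigl(\frac23+\frac\eps2\Bigr)n\ge n,
\]
a contradiction.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

We have treated only paths. The bounds for cycles in~\cite{BL} require closing up the long path, and the best additive constant for loose cycles is left open there. It would be interesting to know whether the method of Section~\ref{sec:loose} can determine it.

Boyadzhiyska and Lo also ask for an exact version of Theorem~\ref{thm:tight}. Lemma~\ref{lem:chain} loses only a constant number of vertices, so the linear error term in our proof for $\chi\ge3$ comes entirely from the detours and the interior vertices they miss. As a step towards their question, one may ask whether
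\[
R(P^{(3)}_{n,2},H(TT_\chi,m))\le\tfrac23(\vec R(\chi)-1)n+O_{\chi,m}(1)
\]
holds for all $\chi\ge3$.

\end{document}
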